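\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}
\usetikzlibrary{decorations.markings}
\tikzset{dir/.style={decoration={markings,
  mark=at position 0.6 with {\arrow{stealth}}},postaction={decorate}}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pic}{\operatorname{Pic}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\title{Pathwidth, connectivity \& Brill--Noether generality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Brill--Noether general metric graphs have bounded pathwidth, so that on a large scale all of them are chains. More precisely, once the pathwidth of a graph exceeds an absolute constant, the locus $W^1_{g-1}$ has more than the expected dimension for every choice of edge lengths. On graphs of large treewidth we compute the dimension of $W^r_d$ exactly: it is $d-2r$, as on a hyperelliptic curve. We also determine how well connected a trivalent Brill--Noether general graph of large genus can be. We construct explicit $3$-connected examples in every genus $g \geq 3$, and we show that only finitely many cyclically $4$-edge-connected trivalent graphs admit Brill--Noether general edge lengths.
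\end{abstract}

\section{Introduction}

This paper is about the shape of Brill--Noether general graphs. The first examples in all genera were the chains of loops of Cools, Draisma, Payne and Robeva \cite{CDPR}. Pflueger and Solomon \cite{PS} added chains of loops and theta graphs, and asked which further graphs have this property. Our aim is to show that chains have not appeared merely because they are convenient for computation. When generality is measured by the dimensions of the Brill--Noether loci, \emph{every} Brill--Noether general graph is a chain of pieces of bounded size.

We use the theory of divisors and ranks of Baker and Norine \cite{BN}, in the form it takes on metric graphs \cite{MZ}. Our conventions are listed in Section~\ref{ssec:conventions}. In particular, graphs have no vertices of valence one, since attaching a tree to a graph does not change its divisor theory.

\subsection{Brill--Noether general graphs}

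Let $\Gamma$ be a metric graph of genus $g$. The classes of degree $d$ and rank at least $r$ form a polyhedral subset $W^r_d(\Gamma)$ of the real torus $\Pic^d(\Gamma)$ \cite{LPP}. We always assume that $r \geq 0$ and $g-d+r \geq 1$, since otherwise this subset is the whole torus. On a general algebraic curve, the corresponding locus has dimension
\[ \rho(g,r,d) = g-(r+1)(g-d+r), \]
and is empty if this number is negative \cite{GH}.

\begin{defi}
A metric graph $\Gamma$ is \emph{weakly Brill--Noether general} if $W^r_d(\Gamma)$ is empty whenever $\rho(g,r,d)<0$. It is \emph{Brill--Noether general} if, in addition, $\dim W^r_d(\Gamma) \leq \rho(g,r,d)$ whenever $\rho(g,r,d) \geq 0$.
\end{defi}

\begin{rema}
Both notions appear in the literature. The second is the one in \cite{Jensen,KKW}. Pflueger and Solomon discuss it, but adopt the first, which makes sense on a finite graph.
\end{rema}

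The known infinite families are chains of loops \cite{CDPR,Pfl}, and, in the weak sense, their small deformations and the chains of \cite{PS}. Rank one divisors on chains of banana graphs were recently studied in \cite{MT}. In large genus, each of these graphs can be disconnected by removing at most two edges.

The known obstructions apply to particular graphs. Lim, Payne and Potashnik \cite{LPP} found an open set of edge lengths on a genus $4$ ``loop of loops'' for which $W^1_3$ is infinite. Jensen \cite{Jensen} showed that no edge lengths make the Heawood graph even weakly general. Kailasa, Kuperberg and Wawrykow \cite{KKW} proved that a tree of loops can be Brill--Noether general only if it is a chain. Our main theorem extends this last result from trees of loops to arbitrary graphs.

\subsection{The width of a graph}

Graph theory has a standard way of saying that a graph looks like a chain.

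\begin{defi}
A graph has \emph{pathwidth} at most $w$ if there is a sequence of vertex sets, each of size at most $w+1$, such that every edge has both ends in one of the sets, and the sets containing any given vertex are consecutive. \emph{Treewidth} is defined in the same way, except that the sets are indexed by the nodes of a tree, and those containing a given vertex must form a subtree.
\end{defi}

Treewidth is at most pathwidth. A family of trivalent graphs has bounded pathwidth if and only if the vertices of each member can be placed on a line so that a bounded number of edges pass over any point.

\subsection{Summary of results}

Our main result is the following. Note that $\rho(g,1,g-1)=g-4$.

\begin{theorem}\label{thm:pathwidth}
There is an absolute constant $p_0$ such that, if $G$ is a graph of genus $g$ and pathwidth greater than $p_0$, then every metric graph $\Gamma$ on $G$ satisfies
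\[ \dim W^1_{g-1}(\Gamma) = g-3. \]
In particular, every graph that admits Brill--Noether general edge lengths has pathwidth at most $p_0$.
\end{theorem}

If the treewidth is large, we can compute many more dimensions. Jensen and Len \cite[Appendix]{Len} proved that every metric graph satisfies the Martens bound $\dim W^r_d \leq d-2r$, and observed that a non-hyperelliptic graph may attain it. For algebraic curves, with $0<2r\leq d<g$, equality characterizes the hyperelliptic case. For graphs it turns out to be the usual behavior.

\begin{theorem}\label{thm:treewidth}
There is an absolute constant $\kappa$ such that, if $G$ is a graph of genus $g$ and treewidth at least $\kappa \cdot \max\{r+1,\,g-d+r\}^{10}$, then every metric graph $\Gamma$ on $G$ satisfies
\[ \dim W^r_d(\Gamma) = d-2r. \]
\end{theorem}

Almost all trivalent graphs are expanders \cite{Bollobas}, and so have treewidth linear in $g$. For these graphs, Theorem~\ref{thm:treewidth} applies whenever $r+1$ and $g-d+r$ are at most a constant times $g^{1/10}$.

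Finally, we consider connectivity. A trivalent graph is \emph{cyclically $4$-edge-connected} if it is $3$-connected and each of its $3$-edge cuts consists of the edges at one vertex. This is the next level of connectivity above $3$-connectedness, and the following theorem shows that in large genus Brill--Noether generality is possible at the first level but not at the second.

\begin{theorem}\label{thm:connectivity}
\begin{enumerate}[label=\arabic*)]
\item For every $g \geq 3$, there is a $3$-connected trivalent graph $V_g$ of genus $g$ with explicit integer edge lengths that make it Brill--Noether general.
\item Only finitely many cyclically $4$-edge-connected trivalent graphs admit Brill--Noether general edge lengths.
\end{enumerate}
\end{theorem}

The graph $V_g$ is shown in Figure~\ref{fig:main}, and its edge lengths are given in Theorem~\ref{thm:Vg}. To our knowledge, these are the first $3$-connected examples of unbounded genus, for either notion of generality.

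\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
  \draw (0,0) -- (1,0.5) -- (5,0.5) -- (6,0) -- (5,-0.5) -- (1,-0.5) -- cycle;
  \foreach \i in {1,...,5}{
    \draw (\i,0.5) -- (\i,-0.5);
    \fill (\i,0.5) circle (1.5pt) node[above] {$x_{\i}$};
    \fill (\i,-0.5) circle (1.5pt) node[below] {$y_{\i}$};
  }
  \fill (0,0) circle (1.5pt) node[left] {$u$};
  \fill (6,0) circle (1.5pt) node[right] {$v$};
  \draw (0,0) .. controls (0,1.9) and (6,1.9) .. (6,0) node[midway,above] {$e_\infty$};
\end{scope}
\begin{scope}[xshift=10cm,yshift=0.5cm]
  \foreach \a in {0,60,...,300}{
    \draw[dir] (\a:0.6) -- (\a+60:0.6);
    \fill (\a:0.6) circle (1.5pt);
    \fill (\a:1.2) circle (1.5pt);
  }
  \foreach \a in {0,120,240}{
    \draw[dir] (\a:0.6) -- (\a:1.2);
    \draw[dir] (\a+60:1.2) -- (\a+60:0.6);
    \draw[dir,very thick] (\a:1.2) -- (\a+60:1.2);
    \draw[dir,very thick] (\a+60:1.2) -- (\a+30:1.8);
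    \draw[dir,very thick] (\a+30:1.8) -- (\a:1.2);
    \fill (\a+30:1.8) circle (1.5pt);
  }
\end{scope}
\end{tikzpicture}
\caption{Left: the graph $V_7$. Right: an outerplanar graph $Q$ whose three bold cycles form a triad. No Brill--Noether general graph contains a subdivision of $Q$.}
\label{fig:main}
\end{figure}

The idea behind the negative results is as follows. An orientation with a directed cycle defines an effective class of degree $g-1$, and prescribing $c$ disjoint directed cycles imposes only $c$ conditions on that class. If the rank is less than $r$, then some $r$ paths together meet all of these cycles. Nothing in the topology prevents one path from visiting every cycle. But the paths are constrained in much the same way as shortest paths, and we can choose the rest of the orientation so that on average each visits at most two cycles. Thus $2r+1$ conditions force rank $r$, where $(r+1)^2$ are expected.

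We carry this out in Section~\ref{sec:cycles}, which proves Theorem~\ref{thm:treewidth}. For $r=1$ the argument needs only a small configuration of three cycles, which we call a \emph{triad}. In Section~\ref{sec:triads} we find triads, and deduce Theorem~\ref{thm:pathwidth} and part 2) of Theorem~\ref{thm:connectivity}. Part 1) is proved in Section~\ref{sec:family}.

\begin{rema}
The negative results use the dimension condition in an essential way. We do not know whether \emph{weakly} Brill--Noether general graphs have bounded pathwidth. Nor do we address Baker's existence conjecture for finite graphs \cite{Baker}, for which see \cite{Manjunath}. We have made no effort to estimate $p_0$.
\end{rema}

\section{Background}

\subsection{Conventions and useful facts}\label{ssec:conventions}

A \emph{graph} $G$ is finite and connected, with no loops and no vertices of valence one. Parallel edges are allowed. Subgraphs and auxiliary trees may of course have leaves. A \emph{metric graph on $G$} is obtained by giving each edge $e$ a positive length $\ell_e$. Subdividing edges does not change the metric graph, and does not decrease pathwidth or treewidth, so in Theorems~\ref{thm:pathwidth} and~\ref{thm:treewidth} we may assume that $G$ is simple. Paths and cycles do not repeat points. We often use the standard fact that if $H$ has maximum valence at most three and is a minor of $G$, then $G$ contains a subdivision of $H$.

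The next lemma is the argument used for the Martens bound in \cite[Appendix]{Len}.

\begin{lemma}\label{lem:martens}
If $W^r_d(\Gamma)$ is nonempty, then $\dim W^r_d(\Gamma) \leq d-2r$. If moreover $r\geq 1$, then $\dim W^{r-1}_{d-1}(\Gamma) \geq \dim W^r_d(\Gamma)+1$.
\end{lemma}

\begin{proof}
If $[D] \in W^r_d$ and $x\in\Gamma$, then $[D-x] \in W^{r-1}_{d-1}$. The directions of the edges of $\Gamma$ span the tangent space of the Picard torus, so $\dim W^{r-1}_{d-1} \geq \min\{g,\dim W^r_d+1\}$. Both claims follow by iterating this inequality, because $\dim W^0_{d-r} \leq d-r<g$.
\end{proof}

\subsection{Flows and orientations}

A \emph{flow} $\psi$ on $\Gamma$ is given by cutting $\Gamma$ into finitely many segments and assigning a real number to each directed segment, so that reversing the direction changes the sign. Its \emph{boundary} $\partial\psi$ has coefficient at $x$ equal to the sum of the values on the segments directed into $x$. A flow can be integrated along a directed path or cycle with respect to length. If $\varphi$ is a rational function, meaning a continuous piecewise linear function with integer slopes, then its slopes form a flow $d\varphi$. The divisors $\partial(d\varphi)$ are the principal divisors.

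An \emph{orientation} is a flow $\sigma$ with values $\pm1$. It may change direction in the interior of an edge. It determines a divisor of degree $g-1$ and a class in $H^1(\Gamma,\R)$, namely
\[ D_\sigma=\sum_{x \in \Gamma}(\operatorname{indeg}_\sigma(x)-1)\,x=\tfrac12(K_\Gamma+\partial\sigma)
\qquad\text{and}\qquad
\eta_\sigma: C\longmapsto \tfrac12\int_C\sigma . \]
We use the following known facts.

\begin{theorem}[\cite{MZ,ABKS}]\label{thm:facts}
Let $\Gamma$ be a metric graph of genus $g$.
\begin{enumerate}[label=\arabic*)]
\item Every divisor of degree $g-1$ is linearly equivalent to $D_\sigma$ for some orientation $\sigma$.
\item A divisor $D$ has rank $-1$ if and only if $D+F'\sim D_\sigma$ for some effective divisor $F'$ and some acyclic orientation $\sigma$.
\item There is an affine covering map $\pi:H^1(\Gamma,\R)\to\Pic^{g-1}(\Gamma)$ with $\pi(\eta_\sigma)=[D_\sigma]$ for all $\sigma$.
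\end{enumerate}
\end{theorem}

Part 3) is the Abel--Jacobi theorem, which identifies the class of $D_\sigma-D_{\sigma'}=\partial\big(\frac12(\sigma-\sigma')\big)$ with the image of $\eta_\sigma-\eta_{\sigma'}$ in the Jacobian. All of our rank computations begin by comparing two orientations, as follows.

\begin{lemma}\label{lem:compare}
Suppose that $D_\sigma+\xi\sim D_{\sigma'}$, where the positive part of $\xi$ has degree at most $n$, and $n \geq 1$. Then there is a rational function $\varphi$ such that the integer flow
\begin{equation}\label{eq:psi}
\psi=\tfrac12(\sigma-\sigma')-d\varphi
\end{equation}
has boundary $-\xi$. On any directed segment where $\psi>0$ we have $d\varphi\leq0$. Moreover $|\psi|\leq n$ and $|d\varphi|\leq n+1$ everywhere.
\end{lemma}

\begin{proof}
The first claim restates the linear equivalence, and the second holds because $\frac12|\sigma-\sigma'|\leq1$. Where $\varphi$ is constant we have $|\psi|\leq 1$. On any other segment, choose a value $t$ of $\varphi$ that is not attained at an endpoint of any segment. The total flow out of the set $\{\varphi>t\}$ is the degree of $\xi$ on that set, so it is at most $n$. By the second claim, every boundary point contributes a nonnegative amount. Hence $|\psi|\leq n$, and $|d\varphi|\leq n+1$ follows from \eqref{eq:psi}.
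\end{proof}

\section{Directed Cycles and Special Divisors}\label{sec:cycles}

In this section we construct large families of orientations whose divisors have high rank. Throughout, $\Gamma$ is a metric graph on $G$ with arbitrary edge lengths.

\subsection{Streams}

On a finite graph, Backman \cite{Backman} described the rank of the divisor of an orientation in terms of the number of directed paths that must be reversed to make it acyclic. We need a metric form of this idea that also records a height function. Level sets of such functions were used to relate divisors to treewidth in \cite{vDdBG}.

\begin{prop}\label{prop:streams}
Let $r\geq1$, and suppose that $D_\sigma$ has rank less than $r$. Then there are a rational function $\varphi$ and at most $r$ directed paths in $\Gamma$, called \emph{streams}, with the following properties.
\begin{enumerate}[label=\arabic*)]
\item Along a stream, $\varphi$ is nonincreasing. It has slope at most $-1$ wherever the stream runs against $\sigma$.
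\item Away from the streams, $\varphi$ has slope $0$ or $1$ in the direction of $\sigma$.
\item All slopes of $\varphi$ have absolute value at most $r+1$.
\item Some continuous piecewise linear function $\Phi$ decreases strictly along each stream, and increases strictly in the direction of $\sigma$ away from the streams. In particular, every directed cycle of $\sigma$ shares a segment with a stream.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:facts}, there are effective divisors $F,F'$ of degree $r$ and an acyclic orientation $\sigma'$ with $D_\sigma-F+F'\sim D_{\sigma'}$. Let $\varphi$ and $\psi$ be as in Lemma~\ref{lem:compare}, which gives 3). Since $\sigma'$ is acyclic, some piecewise linear function $f$ increases strictly along $\sigma'$. Put $\Phi=\varphi+\delta f$ for a small $\delta>0$.

On a directed segment with $\psi>0$, either $d\varphi<0$, or else $d\varphi=0$, $\sigma=1$ and $\sigma'=-1$. In both cases $\Phi$ decreases. So the integer flow $\psi$ has no directed cycles, and it decomposes without cancellation into at most $r$ directed paths from points of $F'$ to points of $F$. These are the streams, and we have just checked 1). Away from the streams $\psi=0$. In the direction of $\sigma$ we then have either $d\varphi=1$, or else $d\varphi=0$ and $\sigma'=1$. This gives 2) and 4).
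\end{proof}

\subsection{Insulating the cycles}\label{ssec:insulate}

Suppose that each edge of $G$ is given a direction, and call the resulting orientation $\tau$. Let $C_1,\dots,C_c$ be pairwise disjoint directed cycles of $\tau$. Fix $r\geq1$, and fix $M>0$ such that every edge is longer than $6M$.

For each edge not in $C_i$ and each of its endpoints on $C_i$, the segment of length $2M$ at that end of the edge is called a \emph{collar}. The \emph{zone} $Z_i$ is the union of $C_i$ and its collars. The zones are pairwise disjoint, and a path of $G$ with no vertex on $C_i$ misses $Z_i$. On each edge $e$ outside the cycles, we also choose a segment of length $\varepsilon_e>0$ beginning at the midpoint, called a \emph{notch}. We require that
\[ \sum_e \varepsilon_e<\frac{M}{10(r+1)}. \]

\begin{defi}
An \emph{insulated} orientation is one obtained from $\tau$ by reversing every notch and the inner half of every collar.
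\end{defi}

\begin{lemma}\label{lem:notches}
As the lengths $\varepsilon_e$ vary, the classes $[D_\sigma]$ of the insulated orientations fill a set of dimension $g-c$.
\end{lemma}

\begin{proof}
Changing $\varepsilon_e$ changes $\eta_\sigma$ by a multiple of the functional ``coefficient of $e$.'' As $e$ ranges over the edges outside the cycles, the common kernel of these functionals is $H_1(C_1\cup\dots\cup C_c,\R)$, which has dimension $c$. Now apply part 3) of Theorem~\ref{thm:facts}.
\end{proof}

For the rest of this subsection, suppose that $\sigma$ is insulated and that $D_\sigma$ has rank less than $r$. Fix $\varphi$ and the streams from Proposition~\ref{prop:streams}. We call $\varphi(x)$ the \emph{height} of $x$, and use the words ``above'' and ``below'' accordingly. Call a number $t$ \emph{regular} if it is not the height of a point in a notch, a vertex, a break point of $\varphi$ or $\sigma$, or an endpoint of a collar or stream. Proposition~\ref{prop:streams} has the following immediate consequences.
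\begin{enumerate}[label=\alph*)]
\item The numbers that are not regular form a set of measure less than $M/10$.
\item A stream attains each regular height at most once.
\item A stream that runs the full length of a collar, in either direction, descends by at least $M$. Indeed, it runs against $\sigma$ on one of the two halves.
\item If a directed path of $\tau$ crosses a regular height downward at a point outside the collars, then that point lies on a stream. Indeed, $\sigma=\tau$ near that point.
\end{enumerate}
The next lemma deals with the exception for collars in d).

\begin{lemma}\label{lem:zone}
Let $t$ be regular, and suppose that no stream attains height $t$ within $Z_i$. Then $C_i$ lies entirely above $t$ or entirely below $t$. Furthermore,
\begin{enumerate}[label=\arabic*)]
\item if $C_i$ is above $t$, and no stream ends at a point of $Z_i$ above $t$, then all of $Z_i$ is above $t$;
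\item if $C_i$ is below $t$, and no stream begins at a point of $Z_i$ below $t$, then all of $Z_i$ is below $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A directed cycle that attains height $t$ must cross it downward somewhere, so the first claim follows from d). Statements 1) and 2) are exchanged by negating $\sigma$ and $\varphi$ and reversing the streams, so we prove only 1).

Let $m$ be the least height on $C_i$. Some stream contains a point of $C_i$ of height $m$. If $\varphi$ is constant on $C_i$, this follows from part 4) of Proposition~\ref{prop:streams}. Otherwise, the directed cycle $C_i$ reaches height $m$ along a strictly descending segment, and that segment lies on a stream by part 2). Follow this stream forward. As long as it stays in $Z_i$, it can neither reach height $t$ nor end. So it runs the full length of a collar while staying above $t$, and c) gives $m-M>t$.

Now suppose that a collar of $Z_i$ has a point of height $t$. Let $z$ be the first such point as we move outward from $C_i$. No stream runs outward between $C_i$ and $z$, since it would have to reach $z$ or else end above $t$. So as we move outward toward $z$, the height can decrease only where there is no stream and $\sigma$ points inward, and there it decreases with slope $1$. But $\sigma$ points inward on only half of the collar. Hence $t\geq m-M$, which is a contradiction.
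\end{proof}

\subsection{Triads}

Recall that the \emph{blocks} of a graph are its maximal connected subgraphs without a cut vertex of their own. An \emph{end block} is a block containing exactly one cut vertex of the graph.

\begin{defi}\label{def:triad}
Three cycles $C_1,C_2,C_3$ of $G$ form a \emph{triad} if one of the following holds.
\begin{enumerate}[label=\Roman*)]
\item They lie in three distinct end blocks.
\item They have one vertex in common, and are otherwise pairwise disjoint.
\item They are pairwise disjoint, and the edges of $G$ can be directed so that each $C_i$ is a directed cycle and, whenever $\{i,j,k\}=\{1,2,3\}$, some directed path from $C_i$ to $C_k$ avoids $C_j$.
\end{enumerate}
\end{defi}

Triads of types II and III persist when we subdivide edges or pass to a larger graph.

\begin{example}\label{eg:triads}
The bold cycles of the graph $Q$ in Figure~\ref{fig:main} form a triad of type III. So do three disjoint squares in the circular ladder or the M\"obius ladder with six rungs. Any two of these squares are joined by two edges, which we direct in opposite ways.
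\end{example}

\begin{theorem}\label{thm:triad}
If $G$ has a triad, then $\dim W^1_{g-1}(\Gamma)=g-3$ for every metric graph $\Gamma$ on $G$.
\end{theorem}

Type I is in essence the obstruction of \cite{KKW}. Type III is related to the loop of loops of \cite{LPP}, but needs no hypothesis on the edge lengths.

\begin{proof}
By Lemma~\ref{lem:martens}, it suffices to find a family of orientations $\sigma$ with $r(D_\sigma)\geq1$ whose classes fill a set of dimension $g-3$. In types I and II we take all orientations in which the three cycles are directed. The proof of Lemma~\ref{lem:notches} shows that this family is large enough. In type III we take the insulated orientations, with $r=1$ and with $\tau$ as in Definition~\ref{def:triad}. Suppose that $r(D_\sigma)<1$ for one of these orientations. By Proposition~\ref{prop:streams}, a single stream $P$ shares a segment with each of the three cycles.

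\emph{Type I.} A path that shares a segment with an end block has an endpoint in that block other than the cut vertex. But $P$ has only two endpoints.

\emph{Type II.} The three intervals $\Phi(C_i)$ have positive length and a common point, so two of them overlap in an interval. At a general value in the overlap, each of the two cycles has a point where $\Phi$ decreases in the direction of $\sigma$. These two points are distinct and both lie on $P$. This is impossible, since $\Phi$ is injective on $P$.

\emph{Type III.} Choose points $p_i\in P\cap C_i$, and renumber so that $P$ visits $p_1,p_2,p_3$ in this order. On its way from $p_1$ to $p_2$, the stream runs the full length of a collar of $Z_2$. By a) and c), it attains a regular height $t$ in that collar, and by b) it attains $t$ nowhere else. So $p_1$ and the beginning of $P$ are above $t$, while $p_3$ and the end of $P$ are below $t$. By Lemma~\ref{lem:zone}, the zone $Z_1$ is above $t$ and the zone $Z_3$ is below $t$.

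Take a directed path of $\tau$ from $C_1$ to $C_3$ that avoids $C_2$. It crosses height $t$ downward at some point, and this point lies in none of the three zones. By d) it lies on $P$. But $P$ attains height $t$ only in $Z_2$.
\end{proof}

\subsection{Graphs of large treewidth}

For higher rank we use a larger configuration. In the plane, draw $r+1$ concentric circles $R_0,\dots,R_r$, and $2r+1$ disjoint thin ovals $L_1,\dots,L_{2r+1}$, each crossing every circle twice. Give each curve a direction. Replace each crossing by a short edge that both curves traverse in the same direction. Finally, on a part of $L_i$ outside all the circles, add an edge from one point back to a slightly earlier point. This creates a directed cycle $C_i$ that meets $L_i$ and no other curve. Call the resulting trivalent planar graph $H_r$.

\begin{prop}\label{prop:Hr}
Let $r\geq1$. If $G$ contains a subdivision of $H_r$, then $\dim W^r_{g-1}(\Gamma)\geq g-2r-1$ for every metric graph $\Gamma$ on $G$.
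\end{prop}

\begin{proof}
Extend the directions on $H_r$ arbitrarily to the other edges of $G$, obtaining $\tau$. Let $\sigma$ be insulated with respect to $C_1,\dots,C_{2r+1}$. By Lemma~\ref{lem:notches}, it suffices to show that $D_\sigma$ has rank at least $r$. Suppose not, and use the notation of Section~\ref{ssec:insulate}.

We first show that all the ovals come close to a common height. Let $h=\max_i\min\varphi(L_i)$. We claim that every oval has a point above $h-M/10$. Otherwise, by a), there is a regular $t$ with one oval entirely above $t$ and another entirely below. Each circle meets both ovals, so it crosses height $t$ downward. The circles are disjoint and miss the zones, so d) gives $r+1$ distinct points of height $t$ on streams. This contradicts b). We may therefore choose regular numbers
\[ t_+\in(h,\ h+M/2), \qquad t_-\in(h-M/2,\ h-M/10), \]
and then every oval has a point below $t_+$ and a point above $t_-$. Note that $t_+-t_-<M$.

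Next we mark at most two points on each stream. If the stream begins below $t_+$, mark its first point. Otherwise mark its point of height $t_+$, if it has one. Likewise, if the stream ends above $t_-$, mark its last point. Otherwise mark its point of height $t_-$, if it has one. There are at most $2r$ marks, and the $2r+1$ sets $L_i\cup Z_i$ are pairwise disjoint. Fix $i$ such that $L_i\cup Z_i$ contains no mark. Within this set, no stream attains height $t_+$ or $t_-$, no stream begins below $t_+$, and no stream ends above $t_-$. By the first claim of Lemma~\ref{lem:zone}, there are three cases.

If $C_i$ is above $t_+$, then so is $Z_i$, by Lemma~\ref{lem:zone}. The oval $L_i$ meets $C_i$ and has a point below $t_+$, so it crosses $t_+$ downward outside the zones. By d), a stream attains height $t_+$ on $L_i$, which is a contradiction.

If $C_i$ is below $t_-$, the same argument shows that a stream attains height $t_-$ on $L_i$.

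If $C_i$ lies between $t_-$ and $t_+$, take a stream that meets $C_i$ and follow it forward. Within $Z_i$ it can neither reach height $t_-$ nor end. So it runs the full length of a collar while descending by less than $t_+-t_-<M$. This contradicts c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treewidth}]
Put $a=r+1$ and $b=g-d+r$, so that $d-2r=g-a-b+1$. By Riemann--Roch, $D\mapsto K_\Gamma-D$ exchanges the roles of $a$ and $b$, so we may assume that $a\leq b$. If $b=1$, the claim is that $\dim W^0_{g-1}=g-1$, which always holds. So assume that $b\geq2$.

Drawing the circles and ovals as rectangles shows that a square grid of side $O(b)$ contains a subdivision of $H_{b-1}$. Chuzhoy and Tan \cite{CT} proved that, for some absolute constants $c_1,c_2$, every graph of treewidth at least $c_1k^9(\log k)^{c_2}$ has the $k\times k$ grid as a minor. So for suitable $\kappa$, the graph $G$ contains a subdivision of $H_{b-1}$. Proposition~\ref{prop:Hr} gives $\dim W^{b-1}_{g-1}\geq g-2b+1$. Applying Lemma~\ref{lem:martens} a total of $b-a$ times, we get
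\[ \dim W^r_d\geq (g-2b+1)+(b-a)=d-2r. \]
The same lemma gives the opposite inequality.
\end{proof}

\section{Finding Triads}\label{sec:triads}

By Theorem~\ref{thm:triad}, the remaining negative results reduce to statements in graph theory. In this section we prove that large cyclically $4$-edge-connected trivalent graphs have triads, and then that all graphs of large pathwidth do.

\subsection{Highly connected trivalent graphs}

A simple graph is \emph{almost $4$-connected} if it is $3$-connected and no three vertices separate the others into two sets with at least two vertices each. We use the following theorem of Oporowski, Oxley and Thomas.

\begin{theorem}[\cite{OOT}]\label{thm:OOT}
For each $k\geq4$, every sufficiently large almost $4$-connected graph contains a subdivision of the circular ladder with $k$ rungs, of the M\"obius ladder with $k$ rungs, or of one of three graphs having a vertex of valence $k$ (an alternating double wheel, $K_{4,k}$, and a graph obtained from $K_{4,k}$ by splitting the $k$ vertices on one side).
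\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:connectivity}, part 2)]
Suppose that three vertices separate a $3$-connected trivalent graph into two sets with at least two vertices each. Each of the three has a neighbor in both sets. Assign it to a set in which it has two neighbors, if there is one, and assign any remaining ones to the first set. This produces a $3$-edge cut with at least two vertices on each side. Hence a cyclically $4$-edge-connected trivalent graph is almost $4$-connected. If it is large enough, then by Theorem~\ref{thm:OOT} it contains a subdivision of the circular or M\"obius ladder with six rungs. Example~\ref{eg:triads} and Theorem~\ref{thm:triad} complete the proof.
\end{proof}

\subsection{A binary tree with an apex}

Let $P_h$ be the graph obtained from the complete binary tree with $h$ levels by adding a vertex adjacent to all the leaves. The goal of this subsection is the following.

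\begin{prop}\label{prop:apex}
There is an $h$ such that every graph with a $P_h$ minor has a triad.
\end{prop}

The graph $P_h$ itself has a triad of type II for $h\geq4$. The difficulty is that, in a minor, the added vertex may come from an arbitrary tree. Indeed, if $G$ has a $P_h$ minor, then what $G$ contains is a subdivision $T$ of the rooted binary tree with $h$ levels, a tree $Y$ disjoint from $T$, and an edge from each leaf $x$ of $T$ to a vertex $y(x)$ of $Y$. We fix these data.

Call two vertices of $T$ \emph{incomparable} if neither is an ancestor of the other, where each vertex counts as its own ancestor. For a set $S$ of leaves of $T$, let $Y(S)$ be the smallest subtree of $Y$ containing $y(S)$. Two distinct leaves $x,x'$ determine a cycle of $G$, made of the path from $x$ to $x'$ in $T$, the path from $y(x)$ to $y(x')$ in $Y$, and the two connecting edges. We call the lowest common ancestor of $x$ and $x'$ the \emph{top} of this cycle, and we call its part in $Y$ the \emph{base}.

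We measure how much a set $S$ of leaves branches by its \emph{Strahler number} $s(S)$. Set $s(\emptyset)=0$ and $s(\{x\})=1$. A larger set $S$ splits into two parts at its lowest common ancestor. If these have different Strahler numbers, then $s(S)$ is the larger one. If they have the same Strahler number, then $s(S)$ is one more than it. The function $s$ is monotone, and takes the value $h$ on the set of all leaves.

\begin{lemma}\label{lem:strahler}
\begin{enumerate}[label=\arabic*)]
\item We have $s(S\cup S')\leq s(S)+s(S')$.
\item If $k\geq1$ and $s(S)\geq k+j$, then $T$ has $2^j$ pairwise incomparable vertices, below each of which the part of $S$ has Strahler number at least $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1), we use induction on $|S\cup S'|$, the cases of size at most one being clear. Split $S\cup S'$ at its lowest common ancestor, and let $\alpha_i,\beta_i$ be the Strahler numbers of the parts of $S,S'$ in branch $i$. If one branch has the same Strahler number as $S\cup S'$, we are done by induction. Otherwise both branches have Strahler number $k=s(S\cup S')-1\geq1$, so $\alpha_i+\beta_i\geq k$ for $i=1,2$. If $(\alpha_1,\beta_1)\neq(\alpha_2,\beta_2)$, then $\max\alpha_i+\max\beta_i\geq k+1$. If the two pairs are equal, then one coordinate is positive, and again $s(S)+s(S')\geq \alpha_1+\beta_1+1\geq k+1$.

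For 2) with $j\geq1$, take a lowest vertex below which the part of $S$ has Strahler number at least $k+j$. Both of its branches have Strahler number $k+j-1$, and we use induction on $j$.
\end{proof}

The next lemma separates sets of leaves from one another in both trees at once.

\begin{lemma}\label{lem:split}
Suppose that $G$ has no triad of type II. For all $n\geq1$ and $k\geq2$, every set $S$ of leaves with $s(S)\geq K(n,k):=4n(k+2n)$ has subsets $S_1,\dots,S_n$ such that
\begin{enumerate}[label=\arabic*)]
\item $s(S_i)\geq k$ for all $i$,
\item the sets $S_i$ lie below pairwise incomparable vertices of $T$, and
\item the trees $Y(S_i)$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=2n$ and $k'=k+m$, so that $s(S)\geq 2k'm$. Choose a root for $Y$, and regard each $x\in S$ as an additional child of $y(x)$. In this rooted tree, take a lowest vertex whose descendants in $S$ have Strahler number at least $k'$. Take a minimal set of its children whose descendants in $S$ together have Strahler number at least $k'$, and call this set of descendants $S'_1$. By Lemma~\ref{lem:strahler}, $s(S'_1)<2k'$. Delete these children and their descendants, and repeat. Each round lowers the Strahler number of what remains by less than $2k'$, so we can perform $m$ rounds. We obtain sets $S'_1,\dots,S'_m$ with $s(S'_i)\geq k'$, such that the trees $Y(S'_i)$ have no edges in common.

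By Lemma~\ref{lem:strahler}, each $S'_i$ has $m$ pairwise incomparable \emph{candidates}, meaning vertices of $T$ below which its part has Strahler number at least $k$. Choose a deepest vertex $w$ among all candidates, say a candidate for $S'_i$, and let $S_i$ be the part of $S'_i$ below $w$. Discard the candidates for $S'_i$, and all other candidates comparable to $w$. The latter are ancestors of $w$, so each other set loses at most one. Repeating this, we obtain $S_1,\dots,S_m$ satisfying 1) and 2).

Suppose that a vertex $y$ lies in three of the trees $Y(S_i)$. In each of the three sets, some two leaves determine a cycle whose base contains $y$. These three cycles are disjoint in $T$. Their bases are edge-disjoint paths through $y$ in a tree, so they meet only at $y$. This is a triad of type II, contrary to hypothesis. Now, the intersection graph of a family of subtrees of a tree is chordal, and three pairwise intersecting subtrees have a common vertex. So the intersection graph of the $Y(S_i)$ is a forest, and $n$ of these $2n$ trees are pairwise disjoint.
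\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apex}]
Let $h=K(14,K(3,2))$, and assume that there is no triad of type II. Apply Lemma~\ref{lem:split} to obtain $14$ sets of leaves, and apply it again to obtain three subsets of each. Two leaves from each subset determine a cycle. We get $42$ disjoint cycles, in $14$ \emph{groups} of three, with pairwise incomparable tops. The tops of different groups lie below incomparable vertices of $T$, and the bases of different groups lie in disjoint subtrees of $Y$. A path in $T$ between two tops consists of ancestors of those tops, so it meets the $42$ cycles only at its ends.

Contract each base in $Y$ to a \emph{node}, and let $Y^*$ be the smallest subtree of the resulting tree that contains all the nodes. Every leaf of $Y^*$ is a node.

\textbf{Case 1:} $Y^*$ has at least four leaves. Let $C_0,C_1,C_2,C_3$ be the cycles corresponding to four of them. Let $Y_0$ be the smallest subtree of $Y$ meeting their four bases, and let $T_0$ be the smallest subtree of $T$ containing their four tops. Each of these two trees meets the four cycles only in its four leaves. Direct each cycle cyclically, direct $Y_0$ toward $C_0$, and direct $T_0$ away from $C_0$. For distinct $i,k\in\{1,2,3\}$, we can go from $C_i$ along $Y_0$ to $C_0$, around $C_0$, and then along $T_0$ to $C_k$. This route avoids the remaining cycle, so $C_1,C_2,C_3$ form a triad of type III.

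\textbf{Case 2:} $Y^*$ has at most three leaves. Then it is a union of at most three paths leaving a common vertex. The subtrees of $Y^*$ spanned by the groups are disjoint, so at most one of them contains that vertex. Five of the other $13$ lie on a single one of the paths. Number these five groups $0,\dots,4$ in order along the path, and call the cycles of group $i$, in order, $A_i,C_i,B_i$.

Direct each of these $15$ cycles cyclically. Consecutive ones are joined by paths in $Y$, which we direct forward. In $T$, direct the path from the top of $A_i$ to the top of $B_i$ for $i=1,2,3$, and the path from the top of $A_4$ to the top of $B_0$. These four paths are disjoint, because the groups lie below incomparable vertices. So no edge has received two directions. The cycles and paths in the circuit
\[ B_0\to A_1\to B_1\to A_2\to B_2\to A_3\to B_3\to A_4\to B_0 \]
form a strongly connected subgraph, where the arrows $A_i\to B_i$ and $A_4\to B_0$ are the paths in $T$. This subgraph is disjoint from $C_1,C_2,C_3$. For $i=1,2,3$ there are directed paths $A_i\to C_i\to B_i$ in $Y$, which avoid the other two cycles $C_j$. Hence $C_1,C_2,C_3$ form a triad of type III.
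\end{proof}

\subsection{Graphs of large pathwidth}

The last ingredient is the following theorem, which was conjectured by Seymour and proved by Dang and Thomas, and by Huynh, Joret, Micek and Wood.

\begin{theorem}[\cite{DT,HJMW}]\label{thm:DT}
Let $P$ be a graph that becomes a forest when one vertex is deleted, and let $Q$ be an outerplanar graph. There is a number $p$ such that every $2$-connected simple graph of pathwidth at least $p$ has $P$ or $Q$ as a minor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pathwidth}]
Apply Theorem~\ref{thm:DT} to the graph $P_h$ of Proposition~\ref{prop:apex} and the graph $Q$ of Figure~\ref{fig:main}. We may assume that $p\geq2$, and we set $p_0=p+1$. By Theorem~\ref{thm:triad}, it suffices to show that a simple graph $G$ with no triad has pathwidth at most $p_0$.

By Proposition~\ref{prop:apex}, $G$ has no $P_h$ minor. It has no $Q$ minor either, since $Q$ has maximum valence three and contains a triad of type III. So each block of $G$ has pathwidth less than $p$. Since $G$ has no vertex of valence one, each end block contains a cycle. As there is no triad of type I, there are at most two end blocks, and so the blocks are arranged in a line. Take a path decomposition of each block, add the cut vertices of that block (there are at most two) to all of its sets, and concatenate. This shows that $G$ has pathwidth at most $p+1$.
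\end{proof}

\section{A 3-Connected Brill--Noether General Family}\label{sec:family}

We now prove part 1) of Theorem~\ref{thm:connectivity}. For $g\geq3$, the graph $V_g$ has vertices $u$, $v$, and $x_i,y_i$ for $1\leq i\leq g-2$. Write $x_0=y_0=u$ and $x_{g-1}=y_{g-1}=v$. Its $3g-3$ edges are the rungs $x_iy_i$ for $1\leq i\leq g-2$, the edges
\[ e_i=x_{i-1}x_i \quad\text{and}\quad f_i=y_{i-1}y_i \qquad (1\leq i\leq g-1), \]
and one edge $e_\infty=uv$. Values of flows on $e_i$, $f_i$ and $e_\infty$ are always taken in the direction from $u$ to $v$. We have $V_3=K_4$, and $V_{g+1}$ is obtained from $V_g$ by joining the midpoints of two edges, so $V_g$ is trivalent and $3$-connected.

\begin{theorem}\label{thm:Vg}
Let $N=2g^2$. Give the edges of $V_g$ the lengths $1,N,N^2,\dots,N^{3g-4}$, in any order such that $e_\infty$ is the longest. The resulting metric graph $\Gamma$ is Brill--Noether general.
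\end{theorem}

\begin{rema}
Subdividing $\Gamma$ into edges of length one gives a finite graph on which divisors have the same ranks as on $\Gamma$ \cite{HKN}. This finite graph is therefore Brill--Noether general in the sense of \cite{PS}.
\end{rema}

The plan is to list the cycles that can become directed when a class is modified by a few points. Each entry in the list imposes a linear condition on the class. If there are few independent conditions, then we can place the points so that no cycle becomes directed.

\subsection{Resonant cycles}

\begin{defi}
A \emph{resonance} of a class $\eta\in H^1(\Gamma,\R)$ is a pair $(C,\omega)$, where $C$ is a cycle of $V_g$ and $\omega$ is a flow on $C$ that is constant on each edge, takes values in $\frac12+\Z$ of absolute value less than $g$, and satisfies
\[ \eta(C)=\int_C\omega. \]
Let $c(\eta)$ be the dimension of the subspace of $H_1(\Gamma,\R)$ spanned by the cycles of all resonances of $\eta$.
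\end{defi}

There are finitely many possible pairs $(C,\omega)$. So the set $\{\eta: c(\eta)\geq k\}$ is a finite union of affine subspaces of codimension $k$, and it is empty if $k>g$.

The cycles that avoid $e_\infty$ are the cycles $C_{pq}$ for $0\leq p<q\leq g-1$, where $C_{pq}$ runs forward along $e_{p+1},\dots,e_q$ and back along $f_q,\dots,f_{p+1}$. We give a resonance $(C_{pq},\omega)$ the \emph{label}
\[ \big(p+1,\ \omega(e_{p+1})+\omega(f_{p+1})\big)\in\Z^2 . \]

\begin{lemma}\label{lem:labels}
The number of distinct labels of resonances of $\eta$ is at most $c(\eta)$. It is at most $c(\eta)-1$ if the cycle of some resonance contains $e_\infty$.
\end{lemma}

\begin{proof}
Choose one resonance with each label. For both claims, it suffices to show that their cycles are linearly independent. In homology $C_{pq}=C_{0q}-C_{0p}$, where $C_{00}=0$ and the other $C_{0q}$ are independent. So if the chosen cycles are dependent, then some of the pairs $\{p,q\}$ form a circuit, possibly of length two, in a multigraph on $\{0,\dots,g-1\}$. This gives a relation $\sum\pm C=0$ with at most $g$ terms.

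Applying $\eta$ to this relation gives $\sum_e \lambda_e\ell_e=0$, where $\lambda_e$ is a signed sum of the values $\omega(e)$. Each $2\lambda_e$ is an integer of absolute value less than $2g^2=N$, and the lengths are distinct powers of $N$, so every $\lambda_e$ vanishes. Let $p$ be the smallest vertex of the circuit. Exactly two cycles of the relation contain $e_{p+1}$ and $f_{p+1}$, and they occur with opposite signs. Their flows therefore agree on these two edges, so they have the same label. This is a contradiction.
\end{proof}

\subsection{A lemma on lattice paths}

The following is a variant of the counting used for chains of loops in \cite{CDPR,Pfl}. The feature we need is that forbidding two consecutive values costs no more than forbidding one. This is what leaves room for the edge $e_\infty$.

\begin{lemma}\label{lem:lattice}
Let $a,b\geq1$, and let $I_1,\dots,I_c$ be sets of two consecutive integers, where $c<ab$. Then there is a sequence $(\alpha_k,\beta_k)_{0\leq k\leq c}$ of integer points in $[0,a-1]\times[0,b-1]$, starting at $(0,0)$ and nondecreasing in both coordinates, such that for each $k\geq1$,
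\[ (\alpha_k,\beta_k)\neq(\alpha_{k-1},\beta_{k-1}) \qquad\text{or}\qquad \beta_k-\alpha_k\notin I_k. \]
\end{lemma}

\begin{proof}
Consider sequences in $\Z_{\geq0}^2$ that satisfy these conditions up to index $k$, ignoring the upper bounds. Let $U_k$ be the set of integer points that are at least as large, in both coordinates, as the last term of such a sequence. Thus $U_0=\Z^2_{\geq0}$. A point $(\alpha,\beta)$ of $U_{k-1}$ belongs to $U_k$ unless it is a minimal element of $U_{k-1}$ with $\beta-\alpha\in I_k$. For two distinct minimal elements, the values of $\beta-\alpha$ differ by at least $2$. So at most one point is lost at each step. Since $c<ab$, some point of the rectangle lies in $U_c$, and this gives the required sequence.
\end{proof}

\subsection{Bounding the rank}

\begin{prop}\label{prop:rankbound}
Let $1\leq a,b\leq g$, let $D$ be a divisor of degree $g-1+a-b$ on $\Gamma$, and choose an orientation $\sigma$ with $D_\sigma\sim D+(b-a)v$. If $r(D)\geq a-1$, then $c(\eta_\sigma)\geq ab$.
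\end{prop}

\begin{proof}
Write $\eta=\eta_\sigma$, and suppose that $c(\eta)<ab$. Let $\ell$ be the length of $e_\infty$, and put
\[ \theta=\frac1{2\ell}\int_{e_\infty}\sigma, \qquad s_0=\lfloor\theta\rfloor. \]
We make a list of \emph{gates}, each consisting of an edge and a set of two consecutive integers. If the cycle of some resonance contains $e_\infty$, the first gate is $(e_\infty,\{0,1\})$. Then for each label $(i,m)$, in order of nondecreasing $i$, there is a gate $(e_i,\{m+s_0,\,m+s_0+1\})$. By Lemma~\ref{lem:labels} there are fewer than $ab$ gates, so Lemma~\ref{lem:lattice} provides a sequence $(\alpha_k,\beta_k)$.

Define effective divisors $F$ and $F'$, of degrees $a-1$ and $b-1$, as follows. In the interior of the edge of gate $k$, place $\alpha_k-\alpha_{k-1}$ points of $F$ and $\beta_k-\beta_{k-1}$ points of $F'$. On $e_\infty$, place them within distance $1$ of $u$. Put all remaining points at $v$. We choose the interior points to be distinct and general, so that no nonempty signed sum of their positions along their edges lies in $\eta(C)+\frac12\Z$ for any cycle $C$. Note that if $e_\infty$ has a gate, then it receives at least one point, because $\beta_0-\alpha_0\in\{0,1\}$.

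Put $\xi=F'-F-(b-a)v$, and choose $\sigma'$ with $D_{\sigma'}\sim D_\sigma+\xi\sim D-F+F'$. This class is effective because $r(D)\geq a-1$. So $\sigma'$ has a directed cycle $C$, by Theorem~\ref{thm:facts}. The positive part of $\xi$ has degree at most $g-1$, so Lemma~\ref{lem:compare} provides $\varphi$ and $\psi$ with $|\psi|\leq g-1$ and $|d\varphi|\leq g$. The flow
\[ \omega=\psi+\tfrac12\sigma'=\tfrac12\sigma-d\varphi \]
takes values in $\frac12+\Z$ of absolute value less than $g$, and $\int_C\omega=\eta(C)$.

Along an edge of $C$, the orientation $\sigma'$ is constant, while $\psi$ jumps by $\pm1$ at each point of $F+F'$ and is otherwise constant. Thus $\int_C\omega$ is congruent modulo $\frac12\Z$ to a signed sum of the positions of the interior points on $C$. By our general choice, there are no such points. Hence $(C,\omega|_C)$ is a resonance. It follows that $C$ does not contain $e_\infty$, since otherwise $e_\infty$ would have a gate and therefore a point. So this resonance has a label $(i,m)$, belonging to some gate $k$. As $C$ is directed, $\sigma'(e_i)=-\sigma'(f_i)$, and therefore
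\[ m=\omega(e_i)+\omega(f_i)=\psi(e_i)+\psi(f_i). \]

Next we estimate the flow through $e_\infty$. Beyond distance $1$ from $u$, the flow $\psi$ has a constant value $s$ on this edge, and $\big|\int_{e_\infty}\psi-s\ell\big|<2g$. The path $e_1\cdots e_{g-1}$ has length less than $\ell/(N-1)$, so $|\varphi(v)-\varphi(u)|< g\ell/(N-1)$. Integrating \eqref{eq:psi} over $e_\infty$ and dividing by $\ell$, we find that
\[ |s-\theta|<\frac12+\frac{g}{N-1}+\frac{2g}{\ell}<1. \]
Hence $s\in\{s_0,s_0+1\}$.

Finally, cut $\Gamma$ at the midpoints of $e_i$, $f_i$ and $e_\infty$. The flow out of the side containing $u$ is $m+s$, and it equals the degree of $\xi$ on that side. No points were placed on $e_i$, so that degree is $\beta_k-\alpha_k$, and also $(\alpha_k,\beta_k)=(\alpha_{k-1},\beta_{k-1})$. But then $\beta_k-\alpha_k=m+s$ lies in the set of gate $k$. This contradicts the choice of the sequence.
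\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Vg}]
Put $a=r+1$ and $b=g-d+r$. If $b>g$, then $d<r$, so $W^r_d(\Gamma)$ is empty. By Riemann--Roch it is also empty if $a>g$. Otherwise, Proposition~\ref{prop:rankbound} and Theorem~\ref{thm:facts} show that
\[ W^r_d(\Gamma)+(b-a)[v]\ \subseteq\ \pi\big(\{\eta: c(\eta)\geq ab\}\big). \]
The right side is empty if $ab>g$, and otherwise has dimension at most $g-ab=\rho(g,r,d)$.
\end{proof}

\end{document}
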